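\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{Theorem}{\bf Theorem}
\newtheorem{Corollary}[Theorem]{\bf Corollary}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem*{problem}{\bf Problem}
\newtheorem*{remark*}{\bf Remark}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\Bif{\mathrm{Bif}}
\def\dist{\mathrm{dist}}

\title[Forward images of generic subvarieties]{Forward images of generic subvarieties of $\P^k$ need not equidistribute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The preimages of a generic linear subspace under an endomorphism of $\P^k$ of degree $d\geq2$ equidistribute. We show that the corresponding statement for forward images is false, even in the sense of Ces\`aro. For all $k,d\geq2$ there is an endomorphism for which the averaged images of almost every projective translate of any subvariety of dimension $1\leq s\leq k-1$ diverge. On $\P^2$, the averaged images of almost every line accumulate on several distinct lines and also on the Green current. For $k\geq4$, we give an explicit quadratic polynomial map defined over $\Q(i)$ for which divergence holds on an open set of lines.
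\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $f:\P^k\to\P^k$ be a holomorphic endomorphism of degree $d\geq2$, with $k\geq2$, and let $\omega$ be the Fubini--Study form, normalized by $\int\omega^k=1$. The \emph{Green current}
\[T:=\lim_{n\to\infty}d^{-n}(f^n)^*\omega\]
has continuous local potentials and satisfies $f^*T=d\cdot T$. Its powers define the Julia sets $J_s:=\mathrm{supp}(T^s)$. They also describe backward iteration: by Russakovskii and Shiffman \cite{RS}, $d^{-qn}(f^n)^*[V]$ converges to $T^q$ for almost every linear subspace $V$ of codimension $q$, whatever the map $f$.

This article is concerned with forward iteration. If $Y\subset\P^k$ is an irreducible subvariety of dimension $1\leq s\leq k-1$, we set
\[S_n(Y):=\frac{1}{n\deg Y}\sum_{j=0}^{n-1}\frac{1}{d^{sj}}(f^j)_*[Y].\]
This is a closed positive current of bidimension $(s,s)$ and of mass $1$. The averaging removes the obvious obstructions to convergence, such as a periodic cycle of attracting subvarieties. A limit, when it exists, may depend on $Y$. The basic question is thus the following.

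\begin{problem}
Does $S_n(V)$ converge when $V$ is a generic linear subspace? In particular, does $S_n(L)$ converge for a generic line $L\subset\P^2$?
\end{problem}

Convergence theorems for push-forwards of currents are known under dynamical assumptions. Forn\ae ss and Sibony \cite{FS} treated a class of hyperbolic maps of $\P^2$, and Dinh \cite{Dinh} and Taflin \cite{Taflin} treated currents supported in trapping regions. For an arbitrary map one works with limit values instead. This is how De Th\'elin \cite{dT} constructs saddle measures on $\P^2$, as products $T\wedge S$ where $S$ is a limit value of $S_n(L)$. To our knowledge, it was not known whether the extraction of a subsequence is needed. We show that it is, in every dimension, codimension and degree.

\begin{Theorem}[Divergence of forward images]\label{tm:main}
Fix $k,d\geq2$. There is an endomorphism $f$ of $\P^k$ of degree $d$ with the following property. Let $Y\subset\P^k$ be any irreducible subvariety of dimension $1\leq s\leq k-1$. Then, for all $A$ in a dense $G_\delta$ subset of $\mathrm{PGL}(k+1,\C)$ of full Haar measure, the sequence $S_n(AY)$ diverges. More precisely,
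\begin{itemize}
\item its limit values include the currents of integration on $d+1$ distinct linear subspaces of dimension $s$;
\item if $s=k-1$, they also include the Green current $T$.
\end{itemize}
\end{Theorem}

The answer to the problem is therefore negative whether ``generic'' is understood in the sense of Lebesgue, of Baire or of Zariski.

The problem is closely related to the statistics of the \emph{trace measures} $\sigma_s:=T^s\wedge\omega^{k-s}$. These are the natural reference measures on the sets $J_s$. Their typical points were studied by Dujardin \cite{Dujardin} and, in basins of attracting sets of $\P^2$, by Daurat \cite{Daurat}. We call a point $x$ \emph{historic} if the measures $\frac1n\sum_{j<n}\delta_{f^j(x)}$ do not converge, i.e.\ if $x$ lies in the basin of no invariant measure.

\begin{Corollary}[No asymptotic distribution]\label{cor:historic}
For the map of Theorem~\ref{tm:main} and every $1\leq s\leq k-1$, $\sigma_s$-almost every point is historic.
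\end{Corollary}

The map of Theorem~\ref{tm:main} is the symmetric product, in the sense of Ueda \cite{Ueda}, of a rational map $g$ of $\P^1$. The main step is a mass estimate which bounds the images of generic translates of any subvariety in terms of the images of the spherical area under $g$. We then choose $g$ so that the latter oscillate. Oscillating statistics were discovered by Hofbauer and Keller \cite{HK} for real quadratic maps, and by Talebi \cite{Talebi} for rational maps. Our one-dimensional input, Proposition~\ref{prop:g}, is a variant of Talebi's theorem. We include a proof, which follows his use of parabolic cycles and McMullen's rescaling near Misiurewicz parameters \cite{McU}.

This construction rests on a Baire argument, so it yields no explicit map. Our second result uses a different mechanism. It gives a map with algebraic coefficients, an open set of subspaces, and historic points off the next Julia set.

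\begin{Theorem}[An explicit example]\label{tm:explicit}
Let $k\geq4$ and $\lambda:=(3+4i)/5$. Let $f$ be the endomorphism of $\P^k$ which extends
\[(u_1,\ldots,u_{k-3},z,v,w)\mapsto\left(u_1^2,\ldots,u_{k-3}^2,\ z-z^2,\ \lambda(1+iz)v+v^2,\ \lambda w+w^2\right).\]
For every $1\leq s\leq k-3$, the sequence $S_n(V)$ diverges for all $V$ in a non-empty open set of linear subspaces of dimension $s$. Moreover, the historic points of $J_s\setminus J_{s+1}$ have positive $\sigma_s$-measure.
\end{Theorem}

Here the last three coordinates have an open set of historic points, on which the relative phase of two rotations drifts like $\log n$. Fatou components made of historic points were first obtained, by other methods and as wandering domains, by Berger and Biebler \cite{BB} and by Astorg and Boc Thaler \cite{ABT}.

\begin{remark*}\normalfont
Both examples lie in proper subvarieties of the space of endomorphisms. We make no claim about the convergence of $S_n(V)$ when $f$ itself is generic.
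\end{remark*}

\subsection*{Organization of the article}
Section~\ref{sec:one} contains the construction of the rational map $g$. In Section~\ref{sec:sym}, we prove the mass estimate and deduce Theorem~\ref{tm:main} and Corollary~\ref{cor:historic}. Theorem~\ref{tm:explicit} is proved in Section~\ref{sec:explicit}.

\section{Rational maps with oscillating statistics}\label{sec:one}

\subsection{A family with one critical orbit}
For $c\in\C^*$, let
\[g_c(z):=1+\frac{c}{z^d}.\]
The critical points are $0$ and $\infty$, and $0\mapsto\infty\mapsto1$, so there is a single critical orbit. Let $\Bif\subset\C^*$ be the closed set of parameters near which the functions $c\mapsto g_c^n(0)$ do not form a normal family. It contains every parameter having a non-persistent indifferent cycle \cite[Theorem~4.2]{McBook}. It is not empty, since $d/(d+1)$ is a multiple fixed point for one value of $c$, whereas the fixed points are simple for all other values.

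Let $m$ be the normalized spherical area on $\P^1$, and let $\dist$ be a distance defining the weak topology on probability measures. If $\cC$ is a cycle, $\nu_\cC$ denotes the uniform probability measure on $\cC$. We set
\[m_n(c):=\frac1n\sum_{j=0}^{n-1}(g_c^j)_*m.\]
For fixed $n$, this measure depends continuously on $c$. The aim of this section is the following statement.

\begin{proposition}\label{prop:g}
For all $c$ in a residual subset of $\Bif$, the map $g_c$ has $d+1$ distinct repelling fixed points and, for every repelling cycle $\cC$ of $g_c$, the measure $\nu_\cC$ is a limit value of $(m_n(c))_n$.
\end{proposition}

\subsection{Parabolic cycles close to a repelling cycle}

\begin{lemma}\label{lm:basin}
If $g_c$ has a parabolic cycle $\cC$, then $m_n(c)\to\nu_\cC$.
\end{lemma}

\begin{proof}
The basin of $\cC$ contains a critical point, so the critical orbit converges to $\cC$ within the Fatou set. By Sullivan's theorem and the classification of periodic components, the Fatou set is the basin of $\cC$. The Julia set $J$ is not the whole sphere. Hence, by \cite[Theorem~3.9]{McBook}, the orbit of almost every point of $J$ tends to the closure of the postcritical set, and thus to $\cC$. By the flower theorem, an orbit in $J$ which tends to $\cC$ lands on $\cC$, and only countably many points do so. Therefore $m(J)=0$, and the lemma follows by dominated convergence.
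\end{proof}

In the next two lemmas, $D\subset\C^*$ is a disk which meets $\Bif$, and $p(c)$ is a repelling point of exact period $r$ depending holomorphically on $c\in D$. We denote its cycle by $\cC(c)$ and its multiplier by $\rho(c)$.

\begin{lemma}\label{lm:mis}
There are $c_1\in D$ and $a\geq2$ such that $g_{c_1}^a(0)=p(c_1)$, this relation does not hold identically, and $c_1\in\Bif$.
\end{lemma}

\begin{proof}
Pick $c_0\in D\cap\Bif$ and three distinct iterated preimages of $p(c_0)$. On a ramified cover of a small disk around $c_0$, they extend to three holomorphic functions with disjoint graphs. By Montel's theorem, the graph of some $c\mapsto g^n_c(0)$ meets one of them. This gives $c_1$ and $a$, and $a\geq 2$ because $p(c_1)$ is not critical. If the relation held identically, the family $(g_c^n(0))_n$ would be normal on $D$. Finally, let $\mu$ be its order of vanishing at $c_1$. In a local chart, the $\mu$-th derivative at $c_1$ of $g_c^{a+\ell r}(0)-p(c)$ is a non-zero constant times $\rho(c_1)^\ell$. So $c_1\in\Bif$.
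\end{proof}

At such a parameter, both critical points are strictly preperiodic. In particular the Julia set is $\P^1$ and all cycles are repelling.

\begin{lemma}\label{lm:parabolic}
There are parameters $c'_\ell\in\Bif$ tending to $c_1$ and parabolic cycles $\cC_\ell$ of $g_{c'_\ell}$ such that $\nu_{\cC_\ell}\to\nu_{\cC(c_1)}$.
\end{lemma}

\begin{proof}
\emph{Step 1: The return map.} For $c$ near $c_1$, let $\chi_c:\C\to\P^1$ be a Poincar\'e function at $p(c)$, depending holomorphically on $c$:
\[\chi_c(0)=p(c),\qquad \chi_c'(0)\neq0,\qquad g_c^r\circ\chi_c(x)=\chi_c(\rho(c)x).\]
Since $0$ is in the Julia set of $g_{c_1}$, it is not exceptional, so there is $x_1\in\C^*$ with $\chi_{c_1}(x_1)=0$. The critical values of $\chi_{c_1}$ lie in the strict forward orbit of $0$, which does not contain $0$. Hence $\kappa:=\chi_{c_1}'(x_1)\neq0$, and $x_1$ extends to a holomorphic function $x(c)$ with $\chi_c(x(c))=0$.

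Define $h$ near $(c_1,0)$ by $\chi_c(h(c,z))=g_c^a(z)$ and $h(c_1,0)=0$. The orbit of $1$ under $g_{c_1}$ contains no critical point. So $g_c^a$ has local degree $e:=d^2$ at $0$ for all $c$ near $c_1$, and
\[h(c,z)=\eta(c)+z^e\gamma(c,z),\qquad \gamma_1:=\gamma(c_1,0)\neq0,\]
where $\eta$ vanishes at $c_1$ to a finite order $\mu\geq1$. For every $\ell\geq1$,
\begin{equation}\label{eq:return}
g_c^{a+\ell r}(z)=\chi_c\left(\rho(c)^\ell h(c,z)\right).
\end{equation}

\emph{Step 2: Rescaling.} Choose a local coordinate $t$ centered at $c_1$ with $\eta=t^\mu$. Set $\rho_1:=\rho(c_1)$, pick $\beta$ with $\beta^\mu=\rho_1$ and write $t=\beta^{-\ell}\tau$. For bounded $\tau$ we have $(\rho(c)/\rho_1)^\ell=(1+O(|\beta|^{-\ell}))^\ell\to1$. Thus, locally uniformly,
\[E_\ell(\tau):=\rho(c)^\ell\eta(c)-x(c)\longrightarrow\tau^\mu-x_1 .\]
The limit has a simple zero $\tau_0$. So, for large $\ell$, $E_\ell$ is injective on a fixed disk around $\tau_0$, and the image of this disk contains a fixed neighborhood of $0$.

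Choose $\delta_\ell$ with $\kappa\gamma_1\rho_1^\ell\delta_\ell^{e-1}=1$, so that $\delta_\ell\to0$. For bounded $\sigma\in\C$ and large $\ell$, let $c=c_\ell(\sigma)$ be the parameter given by $E_\ell(\tau)=\delta_\ell\sigma/\kappa$ in that disk. For bounded $(\sigma,Z)$ we find
\begin{equation}\label{eq:rescale}
\rho(c)^\ell h(c,\delta_\ell Z)=x(c)+\frac{\delta_\ell}{\kappa}\left(\sigma+Z^e+o(1)\right).
\end{equation}
Together with \eqref{eq:return}, this gives, locally uniformly on $\C^2$,
\[R_\ell(\sigma,Z):=\delta_\ell^{-1}g_{c_\ell(\sigma)}^{a+\ell r}(\delta_\ell Z)\longrightarrow Z^e+\sigma.\]

\emph{Step 3: The parabolic cycle.} The map $(\sigma,Z)\mapsto(Z^e+\sigma-Z,\ eZ^{e-1})$ takes the value $(0,1)$ at a point where its Jacobian $e(e-1)Z^{e-2}$ does not vanish. For large $\ell$, the same then holds for $(R_\ell-Z,\ \partial_ZR_\ell)$ at a nearby point $(\sigma_\ell,Z_\ell)$. Set $c'_\ell:=c_\ell(\sigma_\ell)$. The point $\delta_\ell Z_\ell$ is fixed by $g_{c'_\ell}^{a+\ell r}$ with derivative $1$, so it belongs to a parabolic cycle $\cC_\ell$. By the inverse function theorem, nearby parameters have nearby fixed points of this iterate with any derivative close to $1$. So the cycle is not persistently indifferent, and $c'_\ell\in\Bif$.

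By \eqref{eq:rescale}, for $0\leq j\leq\ell$, the iterate of order $a+jr$ of $\delta_\ell Z_\ell$ is the image under $\chi_{c'_\ell}$ of a point of modulus $O(|\rho_1|^{j-\ell})$. Hence, for every $\varepsilon>0$, the orbit follows $\cC(c_1)$ within distance $\varepsilon$ during all but a bounded number of its first $a+\ell r$ steps. This proves that $\nu_{\cC_\ell}\to\nu_{\cC(c_1)}$.
\end{proof}

\subsection{The Baire argument}

\begin{proof}[Proof of Proposition~\ref{prop:g}]
Consider the triples $(D,\cC,N)$, where $D\subset\C^*$ is a disk with rational center and radius, $\cC(c)$ is a repelling cycle moving holomorphically over $D$, and $N\geq1$ is an integer. There are countably many of them. The set
\[\{c\in D\cap\Bif\ :\ \dist(m_n(c),\nu_{\cC(c)})<1/N\text{ for some }n\geq N\}\]
is open in $D\cap\Bif$. It is also dense, by Lemmas~\ref{lm:basin}, \ref{lm:mis} and \ref{lm:parabolic} applied in subdisks of $D$. Its complement in $D\cap\Bif$ is thus nowhere dense in $\Bif$. Outside the union of these complements, the assertion on cycles holds.

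The condition that all fixed points are repelling is open. It holds at the parameters of Lemma~\ref{lm:mis}, which are dense in $\Bif$. Under this condition, the $d+1$ fixed points are distinct.
\end{proof}

\section{Symmetric products: proof of the main result}\label{sec:sym}

\subsection{Preliminaries}
We use two standard facts on currents, for which we refer to \cite[Chapter~III]{Demailly}. First, a closed positive current of bidimension $(s,s)$ supported on a subvariety of pure dimension $s$ is a non-negative combination of the currents of integration on its components. Second, since $T$ has continuous potentials, the map $S\mapsto S\wedge T^s$ is continuous on closed positive currents, and $[Y]\wedge T^s$ gives no mass to proper subvarieties of an irreducible $Y$ of dimension $s$. For any endomorphism, the relation $f^*T=d\cdot T$ also gives
\begin{equation}\label{eq:proj}
S_n(Y)\wedge T^s=\frac{1}{n\deg Y}\sum_{j=0}^{n-1}(f^j)_*\left([Y]\wedge T^s\right).
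\end{equation}

In the rest of this section, $g:=g_c$ is given by Proposition~\ref{prop:g} and $m_n:=m_n(c)$. We view $\P^k$ as the space of effective divisors of degree $k$ on $\P^1$. The map
\[\pi:(\P^1)^k\to\P^k,\qquad(x_1,\ldots,x_k)\mapsto x_1+\cdots+x_k,\]
is the quotient by the symmetric group, and $\pi^*\mathcal{O}(1)=\mathcal{O}(1,\ldots,1)$. So $\hat g:=(g,\ldots,g)$ descends to an endomorphism $f$ of $\P^k$ of degree $d$. This is the map of Theorem~\ref{tm:main}.

Fix $1\leq s\leq k-1$ and set $q:=k-s$. For $E\subset\P^1$, let $N(E)\subset\P^k$ be the set of divisors having at least $q$ points in $E$, counted with multiplicity. If $E$ is finite, $N(E)$ is a finite union of linear subspaces of dimension $s$. For $p\in\P^1$, the set $V_p:=N(\{p\})$ is a single linear subspace. It contains the divisor $k\cdot p'$ only when $p'=p$, so the $V_p$ are pairwise distinct.

\subsection{A mass estimate}
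We write $\|S\|_B:=\int_BS\wedge\omega^s$, and we denote by $dU$ the Haar probability measure of the unitary group $\mathrm{U}(k+1)$.

\begin{proposition}\label{prop:mass}
There is a constant $C=C(k)$ such that, for every irreducible subvariety $Y$ of dimension $s$, every open set $E\subset\P^1$ and every $n\geq1$,
\[\int\|S_n(UY)\|_{\P^k\setminus N(E)}\,dU\leq C\,m_n(\P^1\setminus E).\]
\end{proposition}

\begin{proof}
The current $\int[UY]\,dU$ is invariant under the unitary group and has mass $\deg Y$, so that
\begin{equation}\label{eq:crofton}
\int[UY]\,dU=\deg Y\cdot\omega^q.
\end{equation}
The left-hand side of the desired inequality is therefore $\frac1n\sum_{j<n}I_j$, where
\[I_j:=d^{-sj}\int_{B_j}(f^j)^*\omega^s\wedge\omega^q,\qquad B_j:=f^{-j}(\P^k\setminus N(E)).\]
Let $\omega_i$ be the pull-back of the area form $m$ by the $i$-th projection of $(\P^1)^k$, and set $\Omega:=\sum_i\omega_i$. There is $M=M(k)$ with $\pi^*\omega\leq M\Omega$. As $\pi$ has degree $k!$ and $f\circ\pi=\pi\circ\hat g$, we obtain
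\[I_j\leq\frac{M^k}{k!\,d^{sj}}\int_{\pi^{-1}(B_j)}(\hat g^j)^*\Omega^s\wedge\Omega^q
=M^k\binom{k}{q}^{-1}\sum_{\#I=q}\theta_{I,j}\left(\pi^{-1}(B_j)\right),\]
where $I$ runs over subsets of $\{1,\ldots,k\}$ and
\[\theta_{I,j}:=\bigwedge_{i\in I}\omega_i\wedge\bigwedge_{i\notin I}d^{-j}(\hat g^j)^*\omega_i.\]
Each $\theta_{I,j}$ is a product of probability measures, and its factors with index in $I$ are equal to $m$.

If $(x_1,\ldots,x_k)\in\pi^{-1}(B_j)$, fewer than $q$ of the points $g^j(x_i)$ lie in $E$. Hence, whatever $I$, there is $i\in I$ with $g^j(x_i)\notin E$. It follows that
\[I_j\leq qM^k\,m\left(g^{-j}(\P^1\setminus E)\right).\]
Averaging over $j$ gives the result.
\end{proof}

\begin{lemma}\label{lm:support}
Let $\cC$ be a repelling cycle of $g$. There is an increasing sequence of integers $(n_\ell)$ such that, for every irreducible $Y$ of dimension $s$ and almost every $U$, all the limit values of $S_{n_\ell}(UY)$ are supported on $N(\cC)$. If $\cC=\{p\}$, then $S_{n_\ell}(UY)\to[V_p]$.
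\end{lemma}

\begin{proof}
Let $E_\ell$ be the open $(1/\ell)$-neighborhood of $\cC$. By Proposition~\ref{prop:g}, we can choose $n_\ell$ increasing with $m_{n_\ell}(\P^1\setminus E_\ell)\leq2^{-\ell}$. By Proposition~\ref{prop:mass}, the function
\[U\longmapsto\sum_\ell\|S_{n_\ell}(UY)\|_{\P^k\setminus N(E_\ell)}\]
is integrable, so its general term tends to $0$ for almost every $U$. The compact sets $N(\overline{E_\ell})$ decrease to $N(\cC)$, which proves the first assertion. For the second one, $[V_p]$ is the only closed positive current of bidimension $(s,s)$ and mass $1$ supported on $V_p$.
\end{proof}

\subsection{The limit values}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
For $A\in\mathrm{PGL}(k+1,\C)$, let $\mathcal{L}(A)$ be the set of limit values of $S_n(AY)$. It is closed. Fix $A_0\in\mathrm{PGL}(k+1,\C)$. As $g$ has countably many cycles, for almost every $U$ the conclusion of Lemma~\ref{lm:support} holds for $UA_0Y$ and for all repelling cycles. For such a $U$, the set $\mathcal{L}(UA_0)$ contains $[V_p]$ for each of the $d+1$ fixed points $p$ of $g$.

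Assume now that $s=k-1$, so that each $V_x$ is a hyperplane. We show that $T\in\mathcal{L}(UA_0)$. For a positive measure $\nu$ on $\P^1$, set
\[\cH(\nu):=\int[V_x]\,d\nu(x).\]
This current depends continuously on $\nu$. Let $\cC$ be a repelling cycle. By Lemma~\ref{lm:support}, $\mathcal{L}(UA_0)$ contains a current $S=\sum_{x\in\cC}a_x[V_x]$ with $\sum a_x=1$. As a limit of Ces\`aro means, $S$ is invariant under $d^{-s}f_*$. This operator preserves the mass and $f(V_x)=V_{g(x)}$, so it maps $[V_x]$ to $[V_{g(x)}]$. Hence the $a_x$ are all equal, i.e.\ $S=\cH(\nu_\cC)$.

Let $\mu_g$ be the measure of maximal entropy of $g$. Repelling periodic points equidistribute towards $\mu_g$ \cite{Lyubich}, so $\mu_g$ lies in the closed convex hull of the measures $\nu_\cC$. Being ergodic, it is an extreme point of this hull. By Milman's converse to the Krein--Milman theorem, it lies in the closure of the set of the $\nu_\cC$. Thus $\cH(\mu_g)\in\mathcal{L}(UA_0)$.

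It remains to see that $\cH(\mu_g)=T$. As $\pi^*\cH(m)=\Omega$ is smooth, $\cH(m)$ has continuous potentials, and so $d^{-n}(f^n)^*\cH(m)\to T$. On the other hand, $f^*V_x=\sum_{g(y)=x}V_y$ as divisors, the points $y$ being counted with multiplicity. Therefore
\[d^{-n}(f^n)^*\cH(m)=\cH\left(d^{-n}(g^n)^*m\right)\longrightarrow\cH(\mu_g).\]

Finally, for any $s$, let $\mathcal{G}$ be the set of those $A$ for which $\mathcal{L}(A)$ contains the $d+1$ currents $[V_p]$, and also $T$ if $s=k-1$. Each map $A\mapsto S_n(AY)$ is continuous, with values in a compact metrizable space, so $\mathcal{G}$ is a $G_\delta$ set. We have shown that, for every $A_0$, $UA_0\in\mathcal{G}$ for almost every $U$. By Fubini's theorem and the left invariance of Haar measure, $\mathcal{G}$ has full measure. In particular it is dense.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:historic}]
Let $V$ be a linear subspace of dimension $s$. By \eqref{eq:proj} and \eqref{eq:crofton},
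\[\frac1n\sum_{j<n}(f^j)_*\sigma_s=\int S_n(UV)\wedge T^s\,dU.\]
By Lemma~\ref{lm:support} and dominated convergence, $[V_p]\wedge T^s$ is a limit value of this sequence for each fixed point $p$ of $g$.

Let $X$ be the Borel set of points which are not historic. For $x\in X$, let $e_x$ be the limit of $\frac1n\sum_{j<n}\delta_{f^j(x)}$. Then $\frac1n\sum_{j<n}(f^j)_*(\sigma_s|_X)$ converges to the measure $\int_Xe_x\,d\sigma_s(x)$, whose mass is $\sigma_s(X)$. This measure is thus bounded above by $[V_p]\wedge T^s$ for every fixed point $p$. For two distinct fixed points these bounds are mutually singular, since they give no mass to $V_p\cap V_{p'}$. Hence $\sigma_s(X)=0$.
\end{proof}

\section{An example over a number field}\label{sec:explicit}

In this section, $f$ is the map of Theorem~\ref{tm:explicit}. Its quadratic part vanishes only at the origin, so it does extend to $\P^k$.

\subsection{A logarithmic drift}
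The algebraic number $\lambda$ has modulus $1$. It is not an algebraic integer, hence not a root of unity. By Baker's theorem \cite[Theorem~3.1]{Baker}, there is $C>0$ with
\begin{equation}\label{eq:dioph}
|\lambda^j-1|\geq(j+1)^{-C}\quad\text{for all }j\geq1.
\end{equation}
By Siegel's theorem \cite{Siegel}, $P(w):=\lambda w+w^2$ is then linearizable: there is a holomorphic germ $\zeta$ with $\zeta(0)=0$, $\zeta'(0)=1$ and $\zeta\circ P=\lambda\zeta$.

We denote by $(z_n,v_n,w_n)$ the orbit of $(z,v,w)$ under the last three coordinates of $f$. Complex powers are defined with the principal logarithm.

\begin{proposition}\label{prop:drift}
There are a non-empty open set $O\subset\C^3$ and a bounded continuous function $b:O\to\{\mathrm{Re}>0\}$ with the following properties. For $(z,v,w)\in O$ we have $|z_n|<1$, the points $v_n$ and $w_n$ stay in a fixed compact subset of the domain of $\zeta$, and
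\[\zeta(v_n)\overline{\zeta(w_n)}=b(z,v,w)\,n^{i}+o(1)\quad\text{as }n\to\infty.\]
\end{proposition}

\begin{proof}
\emph{Step 1: Averaging.} Set $x:=\zeta(v)$. As $v_1=P(v)+i\lambda zv$, we have near the origin
\[x_1=\lambda x+zH(x)+O(z^2),\qquad H(x)=i\lambda x+\sum_{j\geq2}H_jx^j.\]
By \eqref{eq:dioph}, the series $K(x):=\sum_{j\geq2}H_j(\lambda-\lambda^j)^{-1}x^j$ converges near $0$. It satisfies $H(x)+K(\lambda x)-\lambda K(x)=i\lambda x$. Set $y:=x+zK(x)$. Then $(z,y)$ are local coordinates. Since $z_1=z-z^2$, there is $r_0>0$ such that, uniformly for $|z|,|y|\leq r_0$,
\begin{equation}\label{eq:normal}
y_1=\lambda(1+iz)y+O(z^2).
\end{equation}
We take $r_0$ so small that this closed bidisk and its image lie in the coordinate chart, and that $\zeta^{-1}$ is defined on the closed disk of radius $r_0$.

\emph{Step 2: The parabolic coordinate.} In the coordinate $Z=1/z$, we have $Z_1=Z+1+1/(Z-1)$. If $\mathrm{Re}\,Z>R$ with $R>\max(2,1/r_0)$, then $\mathrm{Re}\,Z_n>R+n$ and $Z_n/n\to1$. Consequently
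\begin{equation}\label{eq:petal}
\sum_{n\geq0}|z_n|^2\leq\frac1{R-1},\qquad nz_n\to1,\qquad e^{-\pi/2}\leq|z_n^{i}|\leq e^{\pi/2}.
\end{equation}

\emph{Step 3: An almost invariant quantity.} Set $a_n:=\lambda^{-n}z_n^{i}y_n$. We have $z_{n+1}^{i}=z_n^{i}(1-z_n)^{i}$ and $(1-z)^{i}(1+iz)=1+O(z^2)$. So \eqref{eq:normal} provides a constant $M$, independent of $R$, such that
\[|a_{n+1}-a_n|\leq M|z_n|^2\quad\text{whenever }|y_n|\leq r_0.\]
Fix $\varepsilon>0$ with $2e^{\pi/2}\varepsilon<r_0$, and then $R$ with $M/(R-1)<\varepsilon/4$. Define
\[O:=\left\{\mathrm{Re}(1/z)>R,\quad|z^{i}y-\varepsilon|<\varepsilon/4,\quad|\zeta(w)-\varepsilon|<\varepsilon/4\right\}.\]
On $O$, induction and \eqref{eq:petal} give $|a_n-\varepsilon|<\varepsilon/2$, and hence $|y_n|<r_0$, for all $n$. The sequence $(a_n)$ converges uniformly on $O$ to a holomorphic function $a$ with $|a-\varepsilon|\leq\varepsilon/2$. Using \eqref{eq:petal} again,
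\[\zeta(v_n)=y_n+o(1)=\lambda^nz_n^{-i}a_n+o(1)=\lambda^nn^{i}a+o(1).\]
As $\zeta(w_n)=\lambda^n\zeta(w)$, the desired expansion holds with $b:=a\,\overline{\zeta(w)}$. Both factors of $b$ are non-zero, with argument in $[-\pi/6,\pi/6]$, so $\mathrm{Re}\,b>0$.
\end{proof}

\subsection{From orbits to linear subspaces}

\begin{proof}[Proof of Theorem~\ref{tm:explicit}]
Let $\overline{\mathbb{D}}$ be the closed unit disk and $W:=\overline{\mathbb{D}}^{\,k-3}\times O$. The forward images of $W$ lie in a compact set on which $\zeta(v)\overline{\zeta(w)}$ is defined. Let $\varphi$ be a continuous function on $\P^k$ which agrees with this function there. As $\frac1n\sum_{1\leq j<n}j^{i}=n^{i}/(1+i)+o(1)$, Proposition~\ref{prop:drift} gives
\begin{equation}\label{eq:birkhoff}
\frac1n\sum_{j<n}\varphi\circ f^j=\frac{b\,n^{i}}{1+i}+o(1)\quad\text{pointwise on }W.
\end{equation}
The sequence $n^{i}=e^{i\log n}$ diverges and $b$ does not vanish. So every point of $W$ is historic.

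On $\C^k$ we have $T=dd^cG$, where $G:=\lim2^{-n}\log^+\|f^n\|$. On $\C^{k-3}\times O$ the last three coordinates stay bounded, so $G=\max_j\log^+|u_j|$ there. Fix $1\leq s\leq k-3$ and consider the open set
\[W':=\left\{|u_j|<2\text{ for }j\leq s,\quad|u_j|<1\text{ for }j>s\right\}\times O.\]
On $W'$, the function $G=\max_{j\leq s}\log^+|u_j|$ depends on $s$ variables only. Hence $T^{s+1}=0$ on $W'$, that is, $W'\cap J_{s+1}=\varnothing$.

Pick $o\in O$ and let $V_0$ be the closure of $\C^s\times\{0\}\times\{o\}$. Let $V$ be a linear subspace of dimension $s$ close enough to $V_0$. Over the polydisk $\{|u_1|,\ldots,|u_s|<2\}$, it is a graph contained in $W'$. On this graph, $[V]\wedge T^s$ is the Haar probability measure of the torus $|u_1|=\cdots=|u_s|=1$. Since $[V]\wedge T^s$ has total mass $1$, it is carried by this torus, which lies in $W\cap W'$. By \eqref{eq:proj}, \eqref{eq:birkhoff} and dominated convergence,
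\[\left\langle S_n(V)\wedge T^s,\varphi\right\rangle=\frac{n^{i}}{1+i}\left\langle[V]\wedge T^s,b\right\rangle+o(1).\]
The last bracket has positive real part. Thus $S_n(V)\wedge T^s$ diverges, and so does $S_n(V)$.

Finally, these subspaces $V$ form a non-empty open subset of the Grassmannian, so \eqref{eq:crofton} gives $\sigma_s(W\cap W')>0$. The set $W\cap W'$ consists of historic points and is disjoint from $J_{s+1}$. This concludes the proof.
\end{proof}

\end{document}
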